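\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\calM}{{\cal M}}
\newcommand{\calN}{{\cal N}}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\vol}[1]{\left|#1\right|}
\newcommand{\W}{W^{1,p}_0(\Omega)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf Ground states of a critical semipositone $p$-Laplacian problem by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Perera, Shivaji, and Sim on positive ground states of a semipositone $p$-Laplacian problem with critical growth. The main observation is that a minimizing sequence can be cut off at a height that is bounded independently of the semipositone parameter. This gives a minimizer and a uniform $L^\infty$ bound at the same time, without Palais-Smale sequences or concentration compactness.
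\end{abstract}

\section{Introduction}

Let $\Omega \subset \R^N$ be a smooth bounded domain, let $1 < p < N$, and put $p^\ast = Np/(N - p)$. This paper concerns the problem
\begin{equation} \label{problem}
\left\{\begin{aligned}
- \Delta_p\, u & = \lambda u^{p-1} + u^{p^\ast - 1} - \mu && \text{in } \Omega\\[5pt]
u & > 0 && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
with $\lambda, \mu > 0$. The case $\mu = 0$ was studied by Br{\'e}zis and Nirenberg \cite{BN} for $p = 2$, and by Garc{\'\i}a Azorero and Peral \cite{GP} and Guedda and V{\'e}ron \cite{GV} for general $p$. When $\mu > 0$ the reaction term is negative at $u = 0$. So, in addition to the loss of compactness caused by the critical exponent, one cannot get positivity directly from the maximum principle. For subcritical problems of this semipositone type, see Castro et al.\ \cite{CFL} and Chhetri et al.\ \cite{CDS}.

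We write $\norm[r]{\cdot}$ for the $L^r$ norm and $\norm{u} = \norm[p]{\nabla u}$ for the norm of $\W$. For $u \in \W$ and $\mu \ge 0$, define the energy and the Nehari functional by
\begin{gather*}
I_\mu(u) = \frac{1}{p} \norm{u}^p - \frac{\lambda}{p} \norm[p]{u}^p - \frac{1}{p^\ast} \norm[p^\ast]{u}^{p^\ast} + \mu \norm[1]{u},\\[5pt]
G_\mu(u) = \norm{u}^p - \lambda \norm[p]{u}^p - \norm[p^\ast]{u}^{p^\ast} + \mu \norm[1]{u}.
\end{gather*}
As in \cite{PSS}, a ground state is a weak solution of \eqref{problem} at which $I_\mu$ attains its minimum over
\[
\calN_\mu = \set{u \in \W : u > 0 \text{ in } \Omega \text{ and } G_\mu(u) = 0}.
\]
Denote by $\lambda_1 = \inf_{u \ne 0}\, \norm{u}^p/\norm[p]{u}^p > 0$ the first eigenvalue of $- \Delta_p$ in $\W$. Our aim is a simpler proof of the following result.

\begin{theorem}[Perera, Shivaji, and Sim \cite{PSS}] \label{main}
Let $N \ge p^2$ and $0 < \lambda < \lambda_1$. There are $\mu^\ast > 0$ and $\alpha \in (0,1)$ such that \eqref{problem} has a ground state $u_\mu \in C^{1,\alpha}(\closure{\Omega})$ whenever $0 < \mu < \mu^\ast$.
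\end{theorem}

The companion result \cite[Theorem 1.2]{PSS} for the equation $- \Delta_p\, u = \lambda u^{p-1} + \mu\, (u^{p^\ast - 1} - 1)$ follows by scaling, since $u$ solves it exactly when $\mu^{1/(p^\ast - p)}\, u$ solves the equation in \eqref{problem} with $\mu^{(p^\ast - 1)/(p^\ast - p)}$ in place of $\mu$. A version for the fractional $p$-Laplacian was obtained by Dhanya et al.\ \cite{DJKT}.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{PSS}. It applies the mountain pass theorem to a modified functional, after verifying a local Palais-Smale condition by concentration compactness. A second concentration compactness argument shows that the critical points are equi-integrable in $L^{p^\ast}(\Omega)$ as $\mu \to 0$, and an estimate of de Figueiredo et al.\ \cite{FGU} for equations with critical growth then bounds them in $C^{1,\alpha}(\closure{\Omega})$. Positivity follows by letting $\mu \to 0$, and the ground state property by a construction of paths.

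We instead minimize
\begin{equation} \label{E}
E_\mu(u) := I_\mu(u) - \frac{1}{p}\, G_\mu(u) = \frac{1}{N} \norm[p^\ast]{u}^{p^\ast} + \left(1 - \frac{1}{p}\right) \mu \norm[1]{u}
\end{equation}
over
\[
\calM_\mu = \set{u \in \W \setminus \set{0} : G_\mu(u) \le 0}.
\]
Replacing $u \ge 0$ by $\min \set{u,k}$ with $k > 0$ obviously does not increase $E_\mu$. Lemma \ref{truncation} shows that, below the Sobolev threshold, some $k$ in a fixed interval $[1,K]$ does not increase $G_\mu$ either. Its proof uses only the Sobolev and H\"older inequalities. We may therefore take a minimizing sequence with values in $[0,K]$ and pass to the limit by dominated convergence. Since $K$ does not depend on $\mu$, the uniform bound needed for positivity requires no further work, and the ground state property is built into the construction. Beyond textbook facts, we quote only the form of the Sobolev extremals, the $C^{1,\alpha}$ estimate for bounded solutions with bounded right-hand side, and the strong maximum principle.

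Several ingredients are borrowed. Minimizing over $\set{G_\mu \le 0}$ is a known variant of Nehari's method (see, e.g., Ibrahim et al.\ \cite{IMN}). Lemma \ref{truncation} adapts the level set method of De Giorgi and Stampacchia, in the form given by Ladyzhenskaya and Ural'tseva \cite[Chapter 2]{LU}, to functions that solve no equation. Absorbing the critical term by the Sobolev inequality goes back to Trudinger \cite{Tr} and Aubin \cite{Au2}. Energies with a corner at $u = 0$ were used for subcritical semipositone problems by Costa et al.\ \cite{CTY} and Santos et al.\ \cite{SAM}. The final step, which derives positivity from $C^1$ convergence as $\mu \to 0$, follows \cite{CFL,PSS}.

\begin{remark}
The assumption $N \ge p^2$ is needed only to find a function $v$ satisfying \eqref{strict} below. By the H\"older inequality, a first eigenfunction satisfies \eqref{strict} when $\lambda_1 - S \vol{\Omega}^{-p/N} < \lambda < \lambda_1$, where $S$ is the constant in \eqref{Sobolev} and $\vol{\cdot}$ is Lebesgue measure. For such $\lambda$ the proof therefore works for all $1 < p < N$.
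\end{remark}

\section{Preliminaries}

Denote by $S = S(N,p)$ the largest constant such that
\begin{equation} \label{Sobolev}
S \norm[p^\ast]{u}^p \le \norm{u}^p \quad \forall u \in \W.
\end{equation}
The following truncation lemma is what overcomes the critical growth.

\begin{lemma} \label{truncation}
Let $\lambda > 0$ and $0 < b < S^{N/p}$. There is a constant $K = K(N,p,\lambda,b)$ with the following property: if $u \in \W$, $u \ge 0$, and $\norm[p^\ast]{u}^{p^\ast} \le b$, then for some $k \in [1,K]$,
\[
G_\mu(\min \set{u,k}) \le G_\mu(u) \quad \forall \mu \ge 0.
\]
\end{lemma}

\begin{proof}
Truncation does not increase $\norm[1]{u}$, so it is enough to treat $\mu = 0$. Suppose that $K > 2$ and that $G_0(\min \set{u,k}) > G_0(u)$ for every $k \in [1,K]$. We will bound $K$ from above. Here $c$ and $C$ denote positive constants depending only on $N$, $p$, $\lambda$, and $b$. Set
\[
w_k = (u - k)_+, \qquad a(k) = \vol{\set{u > k}}, \qquad y(k) = \int_\Omega w_k\, dx = \int_k^\infty a(t)\, dt.
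\]
For $k \in [1,K]$ our assumption reads
\begin{equation} \label{failure}
\norm{w_k}^p < \int_{\set{u > k}} \left[\lambda\, (u^p - k^p) + u^{p^\ast} - k^{p^\ast}\right] dx,
\end{equation}
and in particular $y(k) > 0$.

Fix $\theta > 1$ with $\theta\, b^{p/N} < S$. The function $\lambda s^p + s^{p^\ast} - \theta\, (s - 1)^{p^\ast}$ is bounded above for $s \ge 1$. Taking $s = u/k$, multiplying by $k^{p^\ast}$, and using $k \ge 1$, we get
\[
\lambda u^p + u^{p^\ast} \le \theta\, w_k^{p^\ast} + C k^{p^\ast} \quad \text{on } \set{u > k}.
\]
Since $\norm[p^\ast]{w_k}^{p^\ast - p} \le b^{p/N}$, it follows from \eqref{Sobolev} and \eqref{failure} that
\[
S \norm[p^\ast]{w_k}^p \le \theta\, b^{p/N} \norm[p^\ast]{w_k}^p + C k^{p^\ast} a(k).
\]
Hence $\norm[p^\ast]{w_k}^p \le C k^{p^\ast} a(k)$, and by the H\"older inequality,
\[
y(k) \le \norm[p^\ast]{w_k}\, a(k)^{1 - 1/p^\ast} \le C k^{p^\ast/p}\, a(k)^{(N+1)/N}.
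\]
On $[1,K]$ the function $y$ is positive and Lipschitz, with $y' = - a$ a.e. As $Np^\ast/p = N + p^\ast$, the last inequality gives
\[
- \frac{d}{dk}\, y(k)^{1/(N+1)} = \frac{a(k)}{(N + 1)\, y(k)^{N/(N+1)}} \ge c\, k^{-1 - (p^\ast - 1)/(N+1)} \quad \text{a.e.\ in } [1,K].
\]
Integrating over $[k,2k]$ shows that $y(k) \ge c\, k^{1 - p^\ast}$ for $1 \le k \le K/2$. By Fubini's theorem,
\[
b \ge \int_\Omega u^{p^\ast} dx = p^\ast (p^\ast - 1) \int_0^\infty k^{p^\ast - 2}\, y(k)\, dk \ge c \log \frac{K}{2}.
\]
So any $K > 2 e^{b/c}$ has the required property.
\end{proof}

To get below the threshold $S^{N/p}$ we need the classical test function estimate of \cite{BN,GP,GV}. We include a proof, in which the extremal is cut off by subtracting a constant, as in Aubin \cite{Au2}.

\begin{lemma} \label{test}
If $N \ge p^2$ and $\lambda > 0$, then some $z \in \W$ satisfies $G_0(z) < 0$ and $\norm[p^\ast]{z}^{p^\ast} < S^{N/p}$.
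\end{lemma}

\begin{proof}
It is enough to find $v \in \W$ with
\begin{equation} \label{strict}
\norm{v}^p - \lambda \norm[p]{v}^p - S \norm[p^\ast]{v}^p < 0.
\end{equation}
Indeed, if $v$ is normalized by $\norm[p^\ast]{v}^{p^\ast} = S^{N/p}$, then \eqref{strict} says that $G_0(v) < 0$, and we take $z = tv$ with $t < 1$ close to $1$.

By Aubin \cite{Au1} and Talenti \cite{Ta}, a positive multiple $U$ of $(1 + |x|^{p/(p-1)})^{-(N-p)/p}$ satisfies $\norm[p^\ast]{U} = 1$ and $\norm[p]{\nabla U}^p = S$ on $\R^N$. Let $\delta_R \le C R^{-(N-p)/(p-1)}$ be the value of $U$ on $|x| = R$, and let $V_R = (U - \delta_R)_+$. Then $\norm[p]{\nabla V_R}^p \le S$ and $\norm[p^\ast]{V_R} \le 1$. By convexity $V_R^{p^\ast} \ge U^{p^\ast} - p^\ast \delta_R\, U^{p^\ast - 1}$, and $U^{p^\ast - 1}$ is integrable because it decays like $|x|^{-N - p/(p-1)}$. Thus
\[
\norm[p^\ast]{V_R}^p \ge \norm[p^\ast]{V_R}^{p^\ast} \ge 1 - C R^{-(N-p)/(p-1)},
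\]
with $C$ independent of $R$. Fix a ball $B_r(x_0) \subset \Omega$ and put $v(x) = (R/r)^{(N-p)/p}\, V_R(R\, (x - x_0)/r)$. The left-hand side of \eqref{strict} is then at most
\[
R^{-p} \left(C R^{-(N - p^2)/(p-1)} - \lambda r^p \norm[p]{V_R}^p\right).
\]
As $R \to \infty$, $\norm[p]{V_R}$ increases to $\norm[p]{U} \in (0,\infty]$. If $N > p^2$, the first term in parentheses tends to $0$. If $N = p^2$, that term is constant, while $\norm[p]{U} = \infty$ since $U^p$ decays like $|x|^{-N}$. In both cases \eqref{strict} holds for large $R$.
\end{proof}

Finally, we state two standard results on a weak solution $u \in \W \cap L^\infty(\Omega)$ of $- \Delta_p\, u = f$ with $f \in L^\infty(\Omega)$.
\begin{itemize}
\item[(R)] (Lieberman \cite[Theorem 1]{Li}) If $\norm[\infty]{u}, \norm[\infty]{f} \le M$, then $u \in C^{1,\alpha}(\closure{\Omega})$ and $\norm[C^{1,\alpha}(\closure{\Omega})]{u} \le C$, where $\alpha \in (0,1)$ and $C$ depend only on $N$, $p$, $\Omega$, and $M$.
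\item[(M)] (V{\'a}zquez \cite[Theorem 5]{Va}) If $u \in C^1(\closure{\Omega})$, $u \ge 0$, $u \not\equiv 0$, and $f \ge 0$, then $u > 0$ in $\Omega$ and $\nabla u \ne 0$ at every point of $\partial \Omega$.
\end{itemize}

\section{Proof of Theorem \ref{main}}

Take $z$ from Lemma \ref{test}, fix $b$ with $\norm[p^\ast]{z}^{p^\ast} < b < S^{N/p}$, and let $K$ be given by Lemma \ref{truncation}. Choose $\mu_0 > 0$ so small that
\begin{equation} \label{level}
G_\mu(z) < 0 \quad \text{and} \quad E_\mu(z) < \frac{b}{N} \qquad \forall \mu \in (0,\mu_0).
\end{equation}
With $\kappa = 1 - \lambda/\lambda_1 > 0$, every $u \in \calM_\mu$ satisfies
\begin{equation} \label{coercive}
\kappa \norm{u}^p \le \norm{u}^p - \lambda \norm[p]{u}^p \le \norm[p^\ast]{u}^{p^\ast},
\end{equation}
and hence, by \eqref{Sobolev},
\begin{equation} \label{lower}
\norm[p^\ast]{u}^{p^\ast - p} \ge \kappa S.
\end{equation}

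\begin{lemma} \label{existence}
For each $\mu \in (0,\mu_0)$, $E_\mu$ has a minimizer $u_\mu$ on $\calM_\mu$ such that $0 \le u_\mu \le K$ and $G_\mu(u_\mu) = 0$.
\end{lemma}

\begin{proof}
By \eqref{level} there is a minimizing sequence $(u_j) \subset \calM_\mu$ with $E_\mu(u_j) < b/N$, and then $\norm[p^\ast]{u_j}^{p^\ast} \le b$ by \eqref{E}. Replace $u_j$ by $\min \set{|u_j|,k_j}$, where $k_j \in [1,K]$ is obtained by applying Lemma \ref{truncation} to $|u_j|$. The new function is nonzero, and neither $G_\mu$ nor $E_\mu$ has increased. So we may assume that $0 \le u_j \le K$.

By \eqref{coercive}, $(u_j)$ is bounded in $\W$, so a subsequence converges weakly and a.e.\ to some $u_\mu$ with $0 \le u_\mu \le K$. By dominated convergence it also converges in $L^1(\Omega)$, $L^p(\Omega)$, and $L^{p^\ast}(\Omega)$. Therefore $E_\mu(u_\mu) = \inf_{\calM_\mu} E_\mu$, $u_\mu \ne 0$ by \eqref{lower}, and $G_\mu(u_\mu) \le 0$ by weak lower semicontinuity of the norm. If $G_\mu(u_\mu) < 0$, then $t u_\mu \in \calM_\mu$ for $t < 1$ close to $1$, which is impossible since $E_\mu(t u_\mu) < E_\mu(u_\mu)$.
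\end{proof}

The $L^1$ norm need not be differentiable at $u_\mu$, so we derive the Euler-Lagrange equation from one-sided variations.

\begin{lemma} \label{equation}
For each $\mu \in (0,\mu_0)$ there is $h_\mu \in L^\infty(\Omega)$ with $\norm[\infty]{h_\mu} \le 1$ such that
\begin{equation} \label{EL}
- \Delta_p\, u_\mu = \lambda u_\mu^{p-1} + u_\mu^{p^\ast - 1} - \mu\, h_\mu
\end{equation}
in the weak sense. If $u_\mu > 0$ in $\Omega$, then $h_\mu = 1$.
\end{lemma}

\begin{proof}
Write $u = u_\mu$. For a functional $F$ and $\varphi \in \W$, let $DF[\varphi]$ be the right derivative of $s \mapsto F(u + s \varphi)$ at $s = 0$. For the $L^1$ norm, dominated convergence shows that this derivative equals
\[
\ell(\varphi) = \int_{\set{u > 0}} \varphi\, dx + \int_{\set{u = 0}} |\varphi|\, dx.
\]
Each of $I_\mu$, $G_\mu$, and $E_\mu$ is a $C^1$ functional plus a multiple of the $L^1$ norm. So for each of them $DF$ exists, and $DF[\varphi + \tau u] = DF[\varphi] + \tau\, DF[u]$ for all $\tau \in \R$. Moreover, $DI_\mu[u] = G_\mu(u) = 0$ and $DE_\mu[u] > 0$.

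Suppose that $d := DI_\mu[\varphi] < 0$ for some $\varphi$. Choose $\tau$ so that $\psi = \varphi + \tau u$ satisfies $DE_\mu[\psi] = d/2$. Since $DI_\mu[\psi] = d$, \eqref{E} gives $DG_\mu[\psi] = pd/2$. For small $s > 0$ we then have $G_\mu(u + s \psi) < 0$ and $E_\mu(u + s \psi) < E_\mu(u)$, contrary to the minimality of $u$. Hence
\begin{equation} \label{inequality}
DI_\mu[\varphi] = I_0'(u)\, \varphi + \mu\, \ell(\varphi) \ge 0 \quad \forall \varphi \in \W.
\end{equation}
Applying this to $\pm \varphi$ gives $|I_0'(u)\, \varphi| \le \mu \norm[1]{\varphi}$. Thus $I_0'(u)$ extends to a linear functional of norm at most $\mu$ on $L^1(\Omega)$, and representing it by $- \mu\, h_\mu \in L^\infty(\Omega)$ yields \eqref{EL}. If $u > 0$ in $\Omega$, then $\ell(\varphi) = \int_\Omega \varphi\, dx$ is linear, so equality holds in \eqref{inequality} and $h_\mu = 1$.
\end{proof}

Only regularity and positivity remain.

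\begin{proof}[Proof of Theorem \ref{main}]
Since $0 \le u_\mu \le K$, the right-hand side of \eqref{EL} is bounded independently of $\mu \in (0,\mu_0)$. By (R), the functions $u_\mu$ form a bounded subset of $C^{1,\alpha}(\closure{\Omega})$ for some $\alpha \in (0,1)$.

Suppose that there are $\mu_j \to 0$ and $x_j \in \Omega$ with $u_{\mu_j}(x_j) = 0$. Then also $\nabla u_{\mu_j}(x_j) = 0$, because $u_{\mu_j} \ge 0$. Along a subsequence, $u_{\mu_j} \to u$ in $C^1(\closure{\Omega})$ and $x_j \to \bar{x} \in \closure{\Omega}$, so that
\[
u(\bar{x}) = 0, \qquad \nabla u(\bar{x}) = 0.
\]
But $u \ge 0$, $u \not\equiv 0$ by \eqref{lower}, and $- \Delta_p\, u = \lambda u^{p-1} + u^{p^\ast - 1} \ge 0$ by passing to the limit in \eqref{EL}. This contradicts (M).

Hence there is $\mu^\ast \in (0,\mu_0]$ such that $u_\mu > 0$ in $\Omega$ for all $\mu \in (0,\mu^\ast)$. For these $\mu$, $u_\mu$ lies in $\calN_\mu$ by Lemma \ref{existence} and solves \eqref{problem} by Lemma \ref{equation}. It is a ground state because $\calN_\mu \subset \calM_\mu$ and $I_\mu = E_\mu$ on $\calN_\mu$.
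\end{proof}

\end{document}
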